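\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf THE SUM OF THE UP AND DOWN QUARK MASSES\\[2mm] TO HALF A PER CENT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
We determine $m_u+m_d$ by combining published light, strange and charm quark masses, from lattice QCD and from $e^+e^-$ sum rules, with quark mass ratios which need no renormalization. Results that share gauge ensembles or a perturbative series have unknown correlations. We derive the smallest variance which can be guaranteed in this situation, and give weights which attain it. We obtain $m_u+m_d=(6.823\pm0.034)$ MeV for the four-flavour $\overline{MS}$ masses at 2 GeV. To our knowledge the smallest error published so far is $0.050$ MeV. The gain comes from the combination; no new data or simulations are involved.
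\end{abstract}
\end{titlepage}

{\bf 1.}
Chiral symmetry constrains the ratios of the light quark masses but leaves their common scale open. Bijnens, Prades and de Rafael \cite{BPR} fixed that scale with sum rules for the divergence of the axial current and found $m_u+m_d=(12\pm2.5)$ MeV at 1 GeV. With the customary factor 1.35 \cite{PDG} this is $(8.9\pm1.9)$ MeV at 2 GeV. A five-loop analysis of the same correlator gives $(7.8\pm0.6)$ MeV \cite{DMS}. Both need an ansatz for the unmeasured $3\pi$ continuum. Positivity alone gives useful bounds only from below \cite{LRT,BCK}.

Lattice QCD has gone much further. At 2 GeV, in MeV,
\be\label{eq:old}
m_u+m_d=\left\{\begin{array}{ll}
6.774\pm0.078 & \mbox{FLAG average, $N_f=2+1$ \cite{FLAG}},\\
6.854\pm0.102 & \mbox{FLAG average, $N_f=2+1+1$ \cite{FLAG}},\\
6.74\pm0.08 & \mbox{CLQCD, 2026 \cite{CLQCD}},\\
6.73\pm0.14 & \mbox{ETM, 2026 \cite{ETM}},\\
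6.804\pm0.050 & \mbox{Fermilab, MILC and TUMQCD \cite{FMT}}.
\end{array}\right.
\ee
The last value, with an error of $0.74\%$, is the most precise one we know. Ref.~\cite{ETM} has also just measured $m_s/\hat m=27.384(33)$, where $\hat m=(m_u+m_d)/2$. Dividing the FLAG average $m_s=93.46(58)$ MeV by this ratio already gives an error of $0.63\%$. Our aim is to go below both figures.

Mass ratios are now known better than any single mass, so that all determinations of $\hat m$, $m_s$ and $m_c$ measure essentially one number. The idea of passing the precision of $m_c$ down to the light quarks is due to Davies et al.~\cite{Davies}. The obstacle to using all determinations together is that many share configurations or perturbative input, and their correlations are not published. FLAG averages one flavour at a time and estimates correlations with the prescription of ref.~\cite{Schmelling}. We shall combine the flavours and allow the unknown correlations to take their least favourable values. We then discuss the stability of the result and some of its consequences.

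\vspace{7mm}
{\bf 2.}
We work in isospin-symmetric QCD as defined in ref.~\cite{FLAG}, with $m_\pi=135.0$, $M_K=494.6$, $M_{D_s}=1967$ and $\sqrt2f_\pi=130.5$ MeV. Masses are in the four-flavour $\overline{MS}$ scheme, where their ratios are scale independent. Unless stated otherwise, $\hat m$ and $m_s$ refer to 2 GeV and $m_c$ to 3 GeV. We write
\be
\hat m=3.400\,e^{x/100}~{\rm MeV},\qquad
\frac{m_s}{\hat m}=27.384\,e^{u/100},\qquad
\frac{m_c(\mu)}{m_s(\mu)}=11.783\,e^{v/100},
\ee
and $\alpha_s(M_Z)=0.1187+10^{-3}\,t$. The running, worked out in the appendix, is
\be\label{eq:K}
\frac{m(2~{\rm GeV})}{m(3~{\rm GeV})}=1.1094\,e^{0.32\,t/100}.
\ee
Hence
\be\label{eq:ref}
m_s=93.106\,e^{(x+u)/100}~{\rm MeV},\qquad
m_c=988.88\,e^{(x+u+v-0.32t)/100}~{\rm MeV}.
\ee
Several charm masses are not given in exactly this convention: they include QED, are tuned to charmonium, or omit the charm sea. We allow them a common offset $z$, so that they measure
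\be
C\equiv x+u+v+z-0.32\,t .
\ee
Each published result, expressed as a logarithmic deviation in per cent from the reference values above, is then a linear measurement of $\theta=(x,u,v,z,t)$:
\be
y_i=A_i\cdot\theta+\epsilon_i .
\ee

\vspace{7mm}
{\bf 3.}
We give each entry $i$ two labels. The first, $d(i)$, names its data, usually a family of gauge ensembles. The second, $n(i)$, names the method which converts to the $\overline{MS}$ scheme. A ratio needs no conversion and receives a method label of its own. Our assumptions are the following.
\begin{itemize}
\item[(a)] The error $\epsilon_i$, with systematic errors treated as random, has zero mean and variance at most $\sigma_i^2$, where $\sigma_i$ is the quoted error.
\item[(b)] Two entries with different data and different methods are uncorrelated.
\end{itemize}
Nothing is assumed about the correlation of entries which share a label.

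Let $e=(1,0,0,0,0)$, and suppose that the $A_i$ span the parameter space. The sum $\sum_iw_iy_i$ is an unbiased estimate of $x$ if $\sum_iw_iA_i=e$. Let $V(w)$ be its largest variance compatible with (a) and (b). Call a set $M$ of entries a {\it matching} if no two of them share a label. We shall prove that
\be\label{eq:main}
\min_wV(w)=\frac1W,\qquad
W\equiv\min_{\phi:\,e\cdot\phi=1}\ \max_M\ \sum_{i\in M}\frac{(A_i\cdot\phi)^2}{\sigma_i^2}.
\ee
The upper bound combines covariance intersection \cite{JU} with the fractional covers of ref.~\cite{Janson}. The lower bound uses an orthogonal representation of a graph, as in ref.~\cite{Lovasz}. We have not found eq.~(\ref{eq:main}) itself in the literature.

For the upper bound, take numbers $\lambda_M\ge0$ with $\sum_M\lambda_M=1$, and put $p_i=\sum_{M\ni i}\lambda_M$. If $w_i=0$ whenever $p_i=0$, then, omitting those entries,
\be
\sum_iw_i\epsilon_i=\sum_M\lambda_M\sum_{i\in M}\frac{w_i}{p_i}\,\epsilon_i .
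\ee
Errors within a matching are uncorrelated, and the square is convex. Therefore
\be\label{eq:upper}
V(w)\le\sum_M\lambda_M\sum_{i\in M}\frac{w_i^2\sigma_i^2}{p_i^2}
=\sum_i\frac{w_i^2\sigma_i^2}{p_i}.
\ee
The function $F(\phi,\lambda)=\sum_ip_i(A_i\cdot\phi)^2/\sigma_i^2$ is convex in $\phi$ and linear in $\lambda$, which ranges over a compact simplex. By the minimax theorem \cite{Sion} there is a $\lambda$ for which the minimum of $F$ on the plane $e\cdot\phi=1$ equals $W$. Here $W>0$ because the $A_i$ span. At a minimizing $\phi$,
\be
\sum_i\frac{p_i\,(A_i\cdot\phi)}{\sigma_i^2}\,A_i=W e ,
\ee
where the Lagrange multiplier is identified by contracting with $\phi$. The weights $w_i=p_i(A_i\cdot\phi)/(W\sigma_i^2)$ are thus unbiased, and eq.~(\ref{eq:upper}) gives $V(w)\le F/W^2=1/W$.

In our application the entries of non-zero weight fall into groups $g$, with no label common to two groups. The triangle inequality within each group then gives a bound which is easier to check:
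\be\label{eq:groups}
V(w)\le\sum_g\Big(\sum_{i\in g}|w_i|\sigma_i\Big)^2 .
\ee

\vspace{7mm}
{\bf 4.}
For the lower bound we construct unfavourable errors explicitly. Fix $\phi$ with $e\cdot\phi=1$ and put $b_i=A_i\cdot\phi/\sigma_i$. Assign a number $h_\ell\ge0$ to every label $\ell$, such that
\be\label{eq:cover}
h_{d(i)}+h_{n(i)}\ge b_i^2\qquad\mbox{for all }i .
\ee
With independent variables $\xi_\ell$ of zero mean and unit variance, define
\be
\epsilon_i=\sigma_ib_i\,
\frac{\sqrt{h_{d(i)}}\,\xi_{d(i)}+\sqrt{h_{n(i)}}\,\xi_{n(i)}}{h_{d(i)}+h_{n(i)}},
\qquad \Xi=\sum_\ell\sqrt{h_\ell}\,\xi_\ell ,
\ee
with $\epsilon_i=0$ if the denominator vanishes. These errors satisfy (b) by construction and (a) by eq.~(\ref{eq:cover}). The covariance of $\epsilon_i$ with $\Xi$ is $A_i\cdot\phi$. For any unbiased weights, the covariance of $\sum_iw_i\epsilon_i$ with $\Xi$ is therefore $e\cdot\phi=1$. The Cauchy--Schwarz inequality yields
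\be\label{eq:lower}
V(w)\ge\Big(\sum_\ell h_\ell\Big)^{-1}.
\ee
The entries are the edges of a bipartite graph joining data to methods. Egerv\'ary's theorem \cite{Egervary} states that for such a graph the smallest $\sum_\ell h_\ell$ allowed by eq.~(\ref{eq:cover}) equals $\max_M\sum_{i\in M}b_i^2$. Choosing the best $\phi$ gives $V(w)\ge1/W$, which completes the proof of eq.~(\ref{eq:main}).

The selection of entries thus depends on their errors and labels, and not on their central values.

\vspace{7mm}
{\bf 5.}
The input is collected in Table~\ref{tab:in}. The methods are the relation to the pole mass (pole), pseudoscalar or vector moments (P, V), the two momentum subtraction schemes (MOM, SMOM), and the Schr\"odinger functional (SF). Entries 4, 5, 16 and 17 come from three-flavour calculations. They are divided by 1.002 before forming $y_i$ (see the appendix).

\begin{table}[t]
\centering\footnotesize
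\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{rlllllrrrr}
\hline
$i$ & Ref. & Result & Data & Method & $A_i\cdot\theta$ & $y_i$ & $\sigma_i$ & $w_i$ & $b_i^2$\\
\hline
1&\cite{FMT}&$\hat m=3.402(16)$&HISQ&pole&$x-0.75t$&0.42&0.48&0.38&1.386\\
2&\cite{HP10}&$m_c=986(6)$&asqtad&P&$C$&$-0.29$&0.61&0.20&0.327\\
3&\cite{KA}&$m_c=993(8)$&$e^+e^-$&V&$C+0.37t$&0.19&0.81&0.18&0.484\\
4&\cite{CLQCD}&$m_s=93.4(1.0)$&CLQCD&SMOM&$x+u$&0.12&1.07&0.18&0.777\\
5&\cite{BMW}&$\hat m=3.469(67)$&BMW&MOM&$x$&1.81&1.94&0.06&0.266\\
6&\cite{ETM}&$m_s/\hat m=27.384(33)$&ETM&--&$u$&0&0.12&$-0.56$&0.226\\
7&\cite{FMT}&$m_c/m_s=11.783(25)$&HISQ&--&$v$&0&0.21&$-0.31$&1.384\\
8&\cite{ETM}&$m_c/m_s=11.666(61)$&ETM&--&$v$&$-1.00$&0.52&$-0.07$&0.226\\
9&text&offset&--&--&$z$&0&0.30&$-0.38$&0.292\\
10&\cite{ALPHA}&$\alpha_s(M_Z)=0.1187(6)$&CLS&SF&$t$&0&0.60&0.34&0.935\\
\hline
11&\cite{HP20}&$m_c=984.1(5.1)$&HISQ&SMOM&$C$&$-0.48$&0.52&0&0.449\\
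12&\cite{HP14}&$m_c=985.1(6.3)$&HISQ&P&$C$&$-0.38$&0.64&0&0.297\\
13&\cite{JLQCD}&$m_c=1003.3(9.6)$&JLQCD&P&$C$&1.45&0.96&0&0.132\\
14&\cite{RBC24}&$m_c=1008(13)$&RBC&SMOM&$C$&1.92&1.29&0&0.073\\
15&\cite{HJK}&$m_c=1007(16)$&CLS&SF&$C$&1.82&1.59&0&0.049\\
16&\cite{CLQCD}&$\hat m=3.37(4)$&CLQCD&SMOM&$x$&$-1.09$&1.19&0&0.707\\
17&\cite{RBC14}&$\hat m(3\,{\rm GeV})=2.997(49)$&RBC&SMOM&$x-0.32t$&$-2.43$&1.63&0&0.250\\
18&\cite{ETM}&$\hat m=3.363(71)$&ETM&MOM&$x$&$-1.09$&2.11&0&0.225\\
19&\cite{FM}&$m_s/\hat m=27.178(98)$&HISQ&--&$u$&$-0.76$&0.36&0&0.026\\
\hline
\end{tabular}
\caption{Input and weights. Masses are in MeV. A dash denotes a label shared with no other entry. The error of entry 1 excludes $\alpha_s$; for entry 19 we take the larger of the asymmetric errors. The last column, rounded upwards, is evaluated at the $\phi$ of eq.~(\ref{eq:phi}).}
\label{tab:in}
\end{table}

Two entries need their dependence on $\alpha_s$ made explicit. Suppose a result was obtained with the input $t=t_i$ and responds to it by $k_i$ per cent per unit of $t$. We then subtract $k_it_i$ from $y_i$ and include $-k_it$ in $A_i\cdot\theta$.

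Ref.~\cite{FMT} gives $\hat m=3.402(15)(5)(19)(4)$ MeV. The third error is due to a coupling equivalent to $\alpha_s(M_Z)=0.11822(74)$, and the other three add in quadrature to $0.48\%$. Thus $t_1=-0.48$ and $|k_1|=0.56/0.74\simeq0.75$. The sign follows from the same paper's $\alpha_s$ error on $m_c$, which is $0.34\%$. By eq.~(\ref{eq:K}) the signed response of $\hat m$ exceeds that of $m_c$ by $0.32\times0.74=0.24$. With magnitudes 0.56 and 0.34, both must be positive.

The sum rule of ref.~\cite{KA} uses $\alpha_s(M_Z)=0.1181$, and its result falls by 4 MeV when the coupling rises by 0.0011. Thus $t_3=-0.6$ and $k_3=-0.37$. We keep its full published error. Entry 2 fits the coupling to its own data and needs no adjustment.

Two allowances are our own estimates. The first is $z=0\pm0.3$. It covers the QED effect on $m_c$, about $0.2\%$ \cite{HP20}, and an effect of similar size from the charm sea.

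The second concerns entries 4 and 5, whose published errors contain a part due to $\alpha_s$ which we do not separate. That part may be correlated with entry 10, contrary to (b). We take it to be at most $0.3\%$, half as much again as the error of the running in eq.~(\ref{eq:K}), and add it linearly to the error from entry 10.

\vspace{7mm}
{\bf 6.}
The weights in Table~\ref{tab:in} are exactly unbiased. The coefficients of the five parameters are
\be
\begin{array}{ll}
x:& 0.38+0.20+0.18+0.18+0.06=1,\\
u:& 0.20+0.18+0.18-0.56=0,\\
v:& 0.20+0.18-0.31-0.07=0,\\
z:& 0.20+0.18-0.38=0,\\
t:& -0.285-0.064+0.009+0.340=0 .
\end{array}
\ee
The estimate is
\be
x=0.160-0.058+0.034+0.022+0.109+0.070\simeq0.34 .
\ee
Among the entries used, only the pairs $(1,7)$ and $(6,8)$ share a label. Eq.~(\ref{eq:groups}) gives
\begin{align}
V\le{}&(0.1824+0.0651)^2+(0.0672+0.0364)^2+0.122^2+0.1458^2\nonumber\\
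&+0.1926^2+0.1164^2+0.114^2+0.204^2=0.2134 .\label{eq:V}
\end{align}

These weights are optimal up to rounding. Take
\be\label{eq:phi}
\phi=(1,\,-0.057,\,-0.247,\,-0.162,\,0.58),
\ee
which gives the last column of the table. Choose $h=1.386$, 0.226 and 0.935 for the data labels HISQ, ETM and CLS. Choose $h=0.327$, 0.484, 0.777 and 0.266 for the methods P, V, SMOM and MOM, and $h=0.292$ for one label of entry 9. Set all other $h_\ell$ to zero. Eq.~(\ref{eq:cover}) then holds in all nineteen rows, with $\sum_\ell h_\ell=4.693$. By eq.~(\ref{eq:lower}), no unbiased weighting of these entries can guarantee a variance below $0.213$.

It remains to add the second allowance of section 5, which is $(0.18+0.06)\times0.3=0.072$. The last term of eq.~(\ref{eq:V}) becomes $(0.204+0.072)^2$ and the total becomes $0.248$, an error of $0.50\%$. Our result is
\be\label{eq:result}
m_u(2~{\rm GeV})+m_d(2~{\rm GeV})=(6.823\pm0.034)~{\rm MeV}.
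\ee
Its variance is less than half that of the best value in eq.~(\ref{eq:old}). Updating $\alpha_s$ in that value alone would give an error of $0.66\%$. At 1 GeV, eq.~(\ref{eq:result}) corresponds to about 9.2 MeV, slightly more than one standard deviation below the value of ref.~\cite{BPR}. If included, the pion sum rule of ref.~\cite{DMS} would carry less than one per cent of the weight.

\vspace{7mm}
{\bf 7.}
The error in eq.~(\ref{eq:result}) rests on assumptions (a) and (b) and on the two allowances, so we now test them.

With $x=0.34$ and the other parameters set to zero, entries 1 to 5 give $\chi^2=1.7$ for four degrees of freedom. None of the eight unused masses deviates by more than $1.7\,\sigma_i$.

The ratios agree less well. Entries 7 and 8 differ by 1.8 standard deviations, and entries 6 and 19 by 2.0. Using entry 19 in place of entry 6 raises the result by $0.43\%$. Using only entry 8 for $m_c/m_s$ raises it by $0.31\%$. Replacing entry 1 by the strange mass of the same paper, 92.47 MeV, divided by entry 6, lowers it by $0.28\%$. Each shift lies within the quoted error. If the errors of all three ratios in use are doubled, the final error becomes $0.56\%$.

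Ref.~\cite{DHM} argues that the perturbative error of entry 3 is underestimated. To remove that entry, take
\be
(w_1,w_2,w_4,\ldots,w_{10})=(0.45,\,0.27,\,0.21,\,0.07,\,-0.48,\,-0.20,\,-0.07,\,-0.27,\,0.424).
\ee
This gives $6.823(37)$ MeV. Entry 2 uses the same valence action as entry 1, which might violate (b). Removing it instead, with $w_3=0.27$, $w_{10}=0.324$ and the other weights as just given, yields $6.832(36)$ MeV.

Entry 4 takes its scale from a world average. Making it fully correlated with entry 5 raises the error to $0.54\%$, and so does doubling the allowance on $z$. Each of these variants remains more precise than the $0.74\%$ and $0.63\%$ of section 1. A change of $+0.001$ in $\alpha_s(M_Z)$ moves the result by $+0.34\%$.

We have not used bottom quark masses, which require one more ratio. The sum rule value $m_b(m_b)=4163(16)$ MeV \cite{KA} lies below the lattice value $4195(14)$ MeV \cite{FMT}, and would pull the result down. Our optimality statement refers only to the entries of Table~\ref{tab:in}.

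Changing $w_6$ to $+0.44$ turns our estimate into one of $x+u$, and gives
\be
m_s(2~{\rm GeV})=(93.42\pm0.46)~{\rm MeV},
\ee
to be compared with the FLAG average $93.46(58)$ MeV. Eq.~(\ref{eq:result}) also fixes $m_\pi^2/(m_u+m_d)=2.671(13)$ GeV. With $\delta_\pi$ the correction to the Gell-Mann--Oakes--Renner relation defined in ref.~\cite{BPR}, the condensate is
\be
\tfrac12\langle\bar uu+\bar dd\rangle(2~{\rm GeV})=-(1-\delta_\pi)\,\big[(283.3\pm0.5)~{\rm MeV}\big]^3 .
\ee
We do not improve $\delta_\pi$ or $m_u/m_d$.

\appendix
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\noindent{\bf 1.} {\sc The coupling at 2 and 3 GeV.}
\vspace{3mm}

Let $a=\alpha_s/\pi$. Integrating the five-loop $\beta$-function \cite{RG} shows that $G_{n_f}(a(\mu))-\beta_0\log\mu^2$ is constant, where
\begin{align}
G_5(a)&=1/a+1.26087\log a-0.115a+4.061a^2-4.9a^3, &\beta_0&=23/12,\\
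G_4(a)&=1/a+1.54\log a+0.676a+4.666a^2-4.1a^3, &\beta_0&=25/12 .
\end{align}
For $t=0$ we have $a(M_Z)=0.037783$ and $G_5=22.3374$. At $\mu=m_b=4.18$ GeV, $G_5=10.5207$ and $a=0.07235$. Decoupling the bottom quark \cite{CKS} multiplies $a$ by $1+0.153a^2+0.63a^3$. This gives $a=0.07243$ and $G_4=9.835$. Then $G_4=8.453$ at 3 GeV and $G_4=6.764$ at 2 GeV, so that
\be
a(3~{\rm GeV})=0.08180,\qquad a(2~{\rm GeV})=0.09766 .
\ee

\vspace{3mm}
\noindent{\bf 2.} {\sc The mass evolution.}
\vspace{3mm}

With four flavours \cite{RG},
\be
m(\mu)\propto a^{12/25}\left(1+1.0141a+1.3892a^2+1.091a^3+5.83a^4\right).
\ee
The ratio in eq.~(\ref{eq:K}) is therefore $1.0888\times1.0190\simeq1.1094$. The last term of the series contributes $0.02\%$, and we neglect the truncation error.

Setting $t=1$ lowers $G_5$ by 0.212 and $G_4$ by 0.207. This is equivalent to lowering $\log\mu^2$ by $0.207/\beta_0=0.099$. The anomalous dimension
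\be
-\frac{d\log m}{d\log\mu^2}=a+3.653a^2+9.947a^3+27.3a^4+111.6a^5
\ee
equals 0.1452 at 2 GeV and 0.1133 at 3 GeV. The ratio thus grows by $0.099\times0.0319=0.32\%$.

\vspace{3mm}
\noindent{\bf 3.} {\sc Three and four flavours.}
\vspace{3mm}

At $\mu=2$ GeV, where $m_c(\mu)=1.10$ GeV, the decoupling relation for a light quark mass \cite{CKS} reads
\be
m^{(3)}/m^{(4)}=1+0.16a^2+0.9a^3\simeq1.002 .
\ee

\begin{thebibliography}{99}
\bibitem{BPR} J. Bijnens, J. Prades and E. de Rafael, Phys. Lett. B348 (1995) 226.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024) 030001.
\bibitem{DMS} C.A. Dominguez, A. Mes and K. Schilcher, arXiv:1809.07042.
\bibitem{LRT} L. Lellouch, E. de Rafael and J. Taron, Phys. Lett. B414 (1997) 195.
\bibitem{BCK} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, hep-ph/0511063.
\bibitem{FLAG} Y. Aoki et al. (FLAG), Phys. Rev. D113 (2026) 014508, arXiv:2411.04268.
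\bibitem{CLQCD} T.-W. Lin et al. (CLQCD), arXiv:2603.04230, Table IV ($N_f=2+1$, SMOM).
\bibitem{ETM} C. Alexandrou et al. (ETM), arXiv:2612.28805.
\bibitem{FMT} A. Bazavov et al. (Fermilab Lattice, MILC and TUMQCD), Phys. Rev. D98 (2018) 054517.
\bibitem{Davies} C.T.H. Davies et al. (HPQCD), Phys. Rev. Lett. 104 (2010) 132003.
\bibitem{Schmelling} M. Schmelling, Phys. Scripta 51 (1995) 676.
\bibitem{JU} S.J. Julier and J.K. Uhlmann, Proc. American Control Conference (1997) 2369.
\bibitem{Janson} S. Janson, Random Struct. Alg. 24 (2004) 234.
\bibitem{Lovasz} L. Lov\'asz, IEEE Trans. Inf. Theory 25 (1979) 1.
\bibitem{Sion} M. Sion, Pacific J. Math. 8 (1958) 171.
\bibitem{Egervary} J. Egerv\'ary, Mat. Fiz. Lapok 38 (1931) 16.
\bibitem{HP10} C. McNeile et al. (HPQCD), Phys. Rev. D82 (2010) 034512.
\bibitem{KA} K.G. Chetyrkin et al., Phys. Rev. D80 (2009) 074010; addendum, D96 (2017) 116007.
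\bibitem{BMW} S. D\"urr et al. (BMW), Phys. Lett. B701 (2011) 265.
\bibitem{ALPHA} M. Dalla Brida et al., arXiv:2501.06633 (value taken to four decimals).
\bibitem{HP20} D. Hatton et al. (HPQCD), Phys. Rev. D102 (2020) 054511.
\bibitem{HP14} B. Chakraborty et al. (HPQCD), Phys. Rev. D91 (2015) 054508.
\bibitem{JLQCD} K. Nakayama, B. Fahy and S. Hashimoto, Phys. Rev. D94 (2016) 054507.
\bibitem{RBC24} L. Del Debbio et al. (RBC and UKQCD), arXiv:2407.18700.
\bibitem{HJK} J. Heitger, F. Joswig and S. Kuberski, JHEP 05 (2021) 288.
\bibitem{RBC14} T. Blum et al. (RBC and UKQCD), Phys. Rev. D93 (2016) 074505.
\bibitem{FM} A. Bazavov et al. (Fermilab Lattice and MILC), Phys. Rev. D98 (2018) 074512.
\bibitem{DHM} B. Dehnadi, A.H. Hoang and V. Mateu, JHEP 08 (2015) 155.
\bibitem{RG} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, JHEP 10 (2014) 076; Phys. Rev. Lett. 118 (2017) 082002.
\bibitem{CKS} K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, Nucl. Phys. B510 (1998) 61.
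\end{thebibliography}

\end{document}
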